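\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bl}{{\circ}}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\re}{Re}

\title[Differentials with prescribed residues]{Connected components of the moduli spaces of meromorphic differentials with prescribed residues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 32G15. Secondary: 30F30}
\keywords{Meromorphic differentials, residues, isoresidual fibers, translation surfaces}

\begin{document}
\begin{abstract}
We determine the connected components of the space of meromorphic differentials of positive genus with prescribed orders of zeroes and poles and prescribed residues. No genericity is assumed on the residues. The nonhyperelliptic components are classified by the rotation number and by a parity invariant, up to an explicit list of exceptions. The hyperelliptic components are classified by the induced involution of the poles, except when there are exactly four simple poles, where an additional invariant can take arbitrarily many values.
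\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A meromorphic differential on a compact Riemann surface of genus $g$ defines a translation surface of infinite area. For $\mu=(a_1,\dots,a_r,-b_1,\dots,-b_s)$, with $a_i,b_j>0$ and $s>0$, let $\cH(\mu)$ be the stratum of differentials with labeled zeroes and poles of these orders. Boissy \cite{Bo1} classified the connected components of such strata, extending the theorem of Kontsevich and Zorich \cite{KZ} for holomorphic differentials.

The boundary of a stratum involves differentials whose residues satisfy linear conditions \cite{BCGGM}, and this has motivated refinements of Boissy's theorem. Lee \cite{Le} treated the locus where all residues vanish. Lee and Wong \cite{LW} treated the loci where the poles are partitioned into groups with total residue zero.

The finest condition prescribes every residue. Let $\lambda\in\mathbb C^s$ satisfy $\sum\lambda_j=0$, with $\lambda_j\ne0$ whenever $b_j=1$. The \emph{isoresidual fiber} $\cF_\lambda\subset\cH(\mu)$ consists of the differentials whose integral around the $j$-th pole is $\lambda_j$ for all $j$. Gendron and Tahar \cite{GT1} determined which fibers are nonempty. Chen, Gendron, Prado and Tahar \cite{CGPT} classified the components of the \emph{generic} fiber in genus \emph{zero}. Chen, Mullane, Salter and Tahar \cite{CMST} recently proved that the topology of $\cF_\lambda$ depends only on which partial sums of the $\lambda_j$ vanish.

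In this paper we classify the components of $\cF_\lambda$ for every $g\ge1$, every $\mu$ and every $\lambda$. We use the following terms.
\begin{itemize}
\item A component is \emph{hyperelliptic} if each of its elements $(X,\omega)$ has an involution that sends $\omega$ to $-\omega$ and whose quotient is a sphere.
\item The zeroes are of \emph{hyperelliptic type} if there is a single zero, of even order, or there are exactly two zeroes, of equal orders.
\item $\mu$ is of \emph{even type} if all zeroes have even order and every pole is simple or has even order. The number of simple poles is not restricted. In this case $\cF_\lambda$ carries a \emph{parity} invariant (Section~\ref{s:inv}).
\item An involution $\tau$ of $\{1,\dots,s\}$ is \emph{admissible} if $b_{\tau(j)}=b_j$ and $\lambda_{\tau(j)}=-\lambda_j$ for all $j$, and if it fixes at most $2g+r$ poles, all of even order.
\end{itemize}

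\begin{theorem}\label{T1}
Let $g=1$ and $\lambda\neq0$. If no pole is simple, $\cF_\lambda$ has exactly one nonhyperelliptic component of rotation number $\rho$ for each positive common divisor $\rho$ of the $a_i$ and $b_j$. If some pole is simple, $\cF_\lambda$ has two nonhyperelliptic components, distinguished by parity, when $\mu$ is of even type, and one otherwise.

The only exceptions are the following, and they occur when the zeroes are of hyperelliptic type.
\begin{enumerate}
\item[(a)] If there are exactly two poles, of the same order $b\ge2$, no nonhyperelliptic component has rotation number $b$.
\item[(b)] If all poles are simple and all residues are equal up to sign, there is no nonhyperelliptic component.
\item[(c)] If the poles have orders $(2,1,1)$ or $(1,1,1,1)$, an admissible involution exists, and \textup{(b)} does not apply, there is exactly one nonhyperelliptic component.
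\end{enumerate}
\end{theorem}

\begin{theorem}\label{T2}
Let $g\ge2$ and let $\lambda$ be arbitrary. If $\mu$ is of even type, $\cF_\lambda$ has two nonhyperelliptic components, distinguished by parity, except that it has only one when $g=2$ and $\sum b_j=2$. If $\mu$ is not of even type, $\cF_\lambda$ has exactly one nonhyperelliptic component.
\end{theorem}

\begin{theorem}\label{T3}
Let $g\ge1$. Hyperelliptic components of $\cF_\lambda$ exist only if the zeroes are of hyperelliptic type, and each of them induces an admissible involution of the poles. For zeroes of hyperelliptic type, each admissible involution $\tau$ is induced by exactly one component, unless $\tau$ fixes exactly $2g+r$ poles and there are exactly four simple poles. In that case $\tau$ is induced by exactly
\[
d=\gcd\bigl(\{b_j+1:\tau(j)=j\}\cup\{b_j:\tau(j)\neq j,\ b_j>1\}\bigr)
\]
components.
\end{theorem}

For instance, the stratum $\cH(6,-1^6)$ is connected. Its generic fiber has two components, the fiber over $(1,2,4,-1,-2,-4)$ has three, and the fiber over $(1,1,1,-1,-1,-1)$ has six, all hyperelliptic. In $\cH(10,-2^3,-1^4)$, the fiber over $(0,0,0,1,-1,2,-2)$ has eight components. Six are hyperelliptic, and three of these induce the same involution.

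Letting the residues vary gives a statement for arbitrary linear conditions. It contains the count of nonhyperelliptic components in genus at least two from \cite{Bo1} and \cite{LW}.

\begin{corollary}\label{C}
Let $g\ge2$, with $\sum b_j>2$ if $g=2$. Let $L$ be a linear subspace of $\{\sum\lambda_j=0\}$ on which no residue of a simple pole vanishes identically. The locus in $\cH(\mu)$ with residues in $L$ has two nonhyperelliptic components if $\mu$ is of even type and the simple poles can be grouped in pairs whose residues are proportional on $L$. Otherwise it has one.
\end{corollary}

The case $\lambda=0$, due to Boissy for one pole and to Lee in general, is an input to our proofs (Theorem~\ref{Lee}). We do not treat genus zero, where even the case $\lambda=0$ is the subject of a conjecture in \cite{LW}.

Several ingredients come from earlier work. Our diagrams encode Boissy's infinite zippered rectangles; see also the genus zero cell decomposition of \cite{CMST}. Trees describe genus zero differentials with one zero in \cite{GT2}, and one of our moves is the weight exchange of \cite{PZ}. Framings of poles are studied in \cite{Bo2}. The parity is a relative Arf invariant as in \cite{RW}. It appears for paired simple poles in \cite{Bo1,LW} and for fixed residues in genus zero in \cite{CGPT}. The invariant behind the number $d$ is analogous to genus zero invariants in \cite{CGPT,LW}.

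The paper is organized as follows.
\begin{itemize}
\item Section~\ref{s:flat} describes the fibers by flows on graphs and defines the invariants.
\item Section~\ref{s:tools} shows that every component is obtained by grafting a forest onto a residueless surface, and explains how to change the forest.
\item Section~\ref{s:one} brings the forest to a normal form in genus one.
\item Section~\ref{s:high} deduces the higher genus case by cutting a cylinder.
\item Section~\ref{s:hyp} counts the hyperelliptic components.
\end{itemize}

\section{Flat structures with prescribed residues}\label{s:flat}

Throughout, $g\ge 1$ and $N=\sum b_j$. After multiplying all differentials by a constant, we assume that $\re$ is injective on the group generated by the $\lambda_j$.

\subsection{Diagrams}
In period coordinates, $\cF_\lambda$ is an affine subspace. A saddle connection whose period is locally constant on $\cF_\lambda$ is a closed separating curve. Its period is then a nonzero partial sum of residues, so it is not vertical. Hence surfaces without vertical saddle connections are dense in $\cF_\lambda$. Such a surface is a union of vertical strips and half-planes \cite[\S3.3]{Bo1}.

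At a zero of order $a$, the vertical separatrices bound $2a+2$ sectors, which point alternately right and left. We regard them as the letters, of \emph{types} R and L, of a cyclic word. A sector lying in a half-plane is a \emph{blank}, written $\bl$. Each strip contains one sector of each type. These two letters are \emph{mates} and are written with the same symbol. The words and the matching form the \emph{diagram} $\Gamma$ of the surface.

A diagram is also a ribbon graph. Its vertices are the poles, its edges are the strips, oriented upwards, and its faces are the zeroes, with the given boundary words. A pole of order $b$ carries $2b-2$ blanks. Each \emph{gap} between consecutive letters belongs to a vertex. Two consecutive edges at a vertex are both incoming or both outgoing exactly when an even number of blanks separates them.

Each strip $e$ is crossed by one saddle connection, of period $\zeta_e$ with $\re\zeta_e>0$. We call $\re\zeta_e$ the \emph{weight} of $e$. The periods form a \emph{flow}: at the $j$-th pole,
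\[
\sum_{e\text{ incoming}}\zeta_e-\sum_{e\text{ outgoing}}\zeta_e=\lambda_j .
\]
Conversely, a connected diagram with a flow of positive weights defines a surface. These flows form a convex set, so the diagram determines a component of $\cF_\lambda$. A flow with zero residues is a \emph{circulation}.

Deleting an edge that separates two faces merges two zeroes. The inverse surgery, \emph{breaking up a zero}, is local and can be done in families. All ways of breaking a zero into zeroes of given orders are connected to each other by local deformations \cite[proof of Proposition 7.2]{Bo1}.

\subsection{Rotation number and parity}\label{s:inv}
In genus one, the \emph{rotation number} $\rot$ is the greatest common divisor of the $a_i$, the $b_j$, and the indices of two simple closed curves forming a symplectic basis. It is constant on components \cite[\S4]{Bo1}. In a diagram with one word, let $2n(e)$ be the number of letters between the two letters of $e$, on either side. The saddle connection $e$, pushed off to that side, has index $\pm n(e)$. If the letters of $e$ and $f$ alternate, it follows that
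\begin{equation}\label{rot}
\rot=\gcd(n(e),n(f),b_1,\dots,b_s).
\end{equation}

Now let $g$ be arbitrary and let all zeroes have even order. The number of poles of odd order is even, and we group them in pairs once and for all. Remove a small disk around each of them. The horizontal direction defines a spin structure on the remaining surface, with quadratic form $q(\gamma)=\Ind\gamma+1$ on simple closed curves \cite{Jo,KZ}.

The boundary circles have even index. So $\omega(\nu)$, where $\nu$ is the normal vector pointing to the pole, has two continuous square roots along each circle. A choice of roots trivializes the spin structure on the boundary. It therefore defines a spin structure on the closed surface obtained by gluing the circles in pairs. The \emph{parity} is its Arf invariant.

At a simple pole the argument of $\omega(\nu)$ is determined by $\lambda_j$, so we fix the root once for the whole fiber. At a pole of odd order $b\ge3$ we \emph{mark} a blank of type R, and take the root that is positive where $\nu$ points to the right in that half-plane. The parity is locally constant on the finite cover of $\cF_\lambda$ defined by the marks. For $\mu$ of even type there are no marks.

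We will use the following rule.
\begin{itemize}
\item[(P)] Cutting along a simple closed curve $\gamma$ and regluing with the horizontal direction shifted by one full turn changes the parity by $\Ind\gamma+1$.
\end{itemize}
Indeed, the operation adds $\langle\gamma,\cdot\rangle$ to $q$, which changes the Arf invariant by $q(\gamma)$. For the same reason, changing one square root changes the parity. This happens when a mark is moved to the next blank of type R.

\subsection{Residueless differentials}
We call a surface \emph{of nonhyperelliptic type} if it lies in a nonhyperelliptic component of its fiber.

\begin{theorem}[Boissy \cite{Bo1}, Lee \cite{Le}]\label{Lee}
Let $\lambda=0$.
\begin{enumerate}
\item Hyperelliptic components exist only for zeroes of hyperelliptic type, and then correspond bijectively to admissible involutions. If there are two zeroes, the hyperelliptic involution exchanges them.
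\item For $g\ge2$, the nonhyperelliptic components are as in Theorem~\ref{T2}.
\item For $g=1$ and each common divisor $\rho$ of the orders, there is exactly one nonhyperelliptic component of rotation number $\rho$, with the following exceptions. There is none if $N\le2\rho$. There is none if the zeroes are of hyperelliptic type and all poles are double. There are two if $\mu=(12,-3^4)$ and $\rho=3$.
\end{enumerate}
\end{theorem}

The genus two exception in (2) concerns a single double pole and is taken from \cite{Bo1}; see also \cite{LW}.

\section{Tools}\label{s:tools}

\subsection{Grafting a forest}
A \emph{tree} $T$ is a genus zero diagram with one word, its \emph{contour}, whose vertices are some of the poles and which carries a flow of positive weights with residues $\lambda_j$. This flow is unique. The \emph{order} $|T|$ is the sum of the orders of the vertices, and the contour has $2|T|-2$ letters. The tree defines a sphere $X_T$ with one zero, of order $|T|-2$. A single vertex with zero residue is a \emph{trivial} tree.

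Removing an edge $f$ leaves two \emph{branches}. A branch of order $m$ appears in the contour as $fRf$ with $|R|=2m-2$. A \emph{forest} $F$ is a collection of trees partitioning the poles. There are finitely many forests.

Let $Z$ be a residueless surface of genus $g$, with zeroes of orders $a_i$ and one pole of order $|T|$ for each $T\in F$. Near this pole, $Z$ is isometric to the end of a cone of angle $2\pi(|T|-1)$, which is also the angle at the zero of $X_T$. A \emph{framing} of $T$ identifies the half-planes at the pole with the letters of the contour, respecting types and cyclic order. There are $|T|-1$ framings. Shifting the framing by two letters is called \emph{turning $T$ by one step}.

A \emph{configuration} $(F,Z)$ consists of $F$, $Z$ and a framing of each tree. Shrink $Z$, remove its ends, and glue in the surfaces $X_T$ with small disks around their zeroes removed. This gives a surface in $\cF_\lambda$, and the auxiliary choices form a connected set. Its component $[F,Z]$ does not change when the framed surface $Z$ is deformed. Configurations giving the same component are \emph{equivalent}.

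Following the vertical separatrices shows that the diagram $\Gamma(F,Z)$ of the glued surface is obtained from that of $Z$ by writing the contours in place of the blanks. Conversely, the diagram of $Z$ is $\Gamma/F$, obtained by turning the letters of $F$ into blanks. In genus one, $[F,Z]$ has rotation number $\gcd(\rot Z,b_1,\dots,b_s)$.

Rotating $Z$ by $\pi$ reverses all its edges and shifts all framings by one letter. So \emph{any one tree can be put in any position} by rotating $Z$.

\begin{lemma}\label{graft}
The diagram $\Gamma$ of a surface in $\cF_\lambda$ contains a forest. For every forest $F\subset\Gamma$ we have $\Gamma=\Gamma(F,Z)$ for some framed $Z$. In particular, every component is of the form $[F,Z]$.
\end{lemma}
\begin{proof}
Take a vertex of the polyhedron of nonnegative real flows on $\Gamma$ with residues $\re\lambda_j$. Its support has no cycle. On each of its trees the $\re\lambda_j$ sum to zero, hence so do the $\lambda_j$. Thus the support is a forest. For any forest $F\subset\Gamma$, a flow of positive weights on $\Gamma$ induces a circulation of positive weights on $\Gamma/F$, which defines $Z$.
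\end{proof}

\subsection{Pivots}
Every vertex of the diagram of $Z$ lies on a simple directed cycle $c$. At each tree visited by $c$, the entering and leaving edges cut the contour into two arcs of odd length. The arc on a fixed side of $c$ is the \emph{window}.

An edge of $F$ is \emph{crossed} if exactly one of its letters lies in a window. Together with $c$, the crossed edges form a cycle of $\Gamma=\Gamma(F,Z)$. Add to the flow of $F$ an increasing multiple of this cycle. A crossed edge \emph{falls}, meaning that its weight decreases, if its letter has odd position in the window. Otherwise it rises.

If some edge falls, we continue until one or more edges vanish. The support is then a forest $F'\subset\Gamma$. By Lemma~\ref{graft} we get an equivalent configuration $(F',Z')$, in which the vanished edges form a directed cycle. We call this a \emph{pivot}.

Suppose that $c$ is a loop $e$, and that the window is $W=W_1hW_2$, where $h$ is the only vanishing edge. Then the new contour is given by
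\begin{equation}\label{rule}
W\longmapsto e,\qquad \text{mate of }h\longmapsto W_2\,e\,W_1 .
\end{equation}

\begin{lemma}\label{vanish}
Let $f$ be an edge of a tree visited by $c$. There is a sequence of rotations of $Z$ and pivots, starting with $c$ and then using the cycle produced by the previous pivot, in which $f$ always falls and finally vanishes.
\end{lemma}
\begin{proof}
Rotate $Z$ so that the shorter of the window and its complement begins with the letter of $f$ that is followed by the larger branch. Then $f$ falls. If $f$ survives the pivot, the new cycle visits its tree and we repeat. The weight of $f$ decreases strictly and can take only finitely many values.
\end{proof}

\subsection{Detecting hyperellipticity}
Suppose that $Z$ lies in a hyperelliptic component. Its involution induces a permutation $\iota$ of the letters, which preserves cyclic orders, exchanges the types, and preserves every circulation. Through the framings, $\iota$ acts on the letters of $\Gamma(F,Z)$. An edge of $F$ is \emph{symmetric} if $\iota$ sends its letters to those of an edge of $F$ of the same weight. The configuration is \emph{symmetric} if $Z$ lies in a hyperelliptic component and all edges of $F$ are symmetric.

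\begin{lemma}\label{sym}
The component $[F,Z]$ is hyperelliptic if and only if $(F,Z)$ is symmetric. Every nonhyperelliptic component contains a configuration with $Z$ of nonhyperelliptic type.
\end{lemma}
\begin{proof}
The flows on $\Gamma=\Gamma(F,Z)$ are the sums of the flow of $F$ and a circulation. If $(F,Z)$ is symmetric, $\iota$ preserves all of them. It defines an involution of the corresponding surfaces acting by $-1$ on homology, so the quotient is a sphere. Thus an open subset of the component is hyperelliptic, and so is the whole component. Conversely, in a hyperelliptic component some involution of $\Gamma$ preserves an open set of flows, hence all flows. It then preserves the flow of $F$ and all circulations, so $(F,Z)$ is symmetric.

Now suppose that $Z$ lies in a hyperelliptic component for every configuration of a given component. We show that $(F,Z)$ is symmetric.

First, a pivot along $c$ does not change $\iota$. Choose an edge of $Z$ outside $c$, and let $E$ be the set of edges of $Z$ on which every circulation takes the same value as on that edge. Deleting $E$ cuts $\Gamma$ into pieces arranged in a directed cycle. The involution preserves $E$ and $c$ and reverses orientations. So it exchanges the edge of $E$ that enters the piece containing $c$ with the edge that leaves it. The same description holds after the pivot. Hence the two involutions agree on one letter, and therefore everywhere, since they preserve cyclic orders and exchange the two words when there are two.

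Apply Lemma~\ref{vanish} to an edge $f$. At the end $f$ is an edge of the residueless surface, so $\iota f$ is an edge, and both have weight zero. We go backwards through the sequence. Rotations do not change the action of $\iota$ on the contours. In a pivot, $\iota$ exchanges the windows with their complements. So if $\iota f$ is an edge, it belongs to the forest and falls together with $f$. Hence $f$ was symmetric from the start.
\end{proof}

\subsection{Necklaces}\label{s:neck}
Choose trees $T_1,\dots,T_k$ and write their contours as $W_iW_i'$, with windows $W_i$ of odd length whose first letters have the same type. Joining the trees by a directed cycle $e_1,\dots,e_k$ gives a \emph{necklace}. This is a genus zero diagram with the two words
\[
U=e_1W_1\cdots e_kW_k,\qquad V=W_k'e_k\cdots W_1'e_1 .
\]
We denote their lengths by $2\kappa_1$ and $2\kappa_2$. Thus $\kappa_1+\kappa_2=\sum|T_i|$.

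Let $g=1$. Cut $U$ and $V$ at gaps $u$ and $v$ of opposite types. Join these gaps by a directed path $f_0,\dots,f_m$, the \emph{ear}, through the remaining trees, whose contours are written $Y_iY_i'$ with $|Y_i|$ odd. We obtain the word
\[
f_0\,U\,f_0\,Y_1f_1\cdots Y_mf_m\,V\,f_m\,Y_m'\cdots f_1Y_1' .
\]
Breaking up the zero into zeroes of orders $a_i$ gives a configuration $(F,Z)$, called a \emph{completion} of the necklace. A pivot along the necklace produces a completion of another necklace, with the same $\kappa_1,\kappa_2$ and the same ear. We need three facts.

\smallskip
(N1) By \eqref{rot}, $\rot Z$ is the greatest common divisor of $\kappa_1$, $n(e_1)$, the $|T|$ and the $a_i$. Moving $u$ by two letters changes $n(e_1)$ by $1$ modulo $\kappa_1$. By (P), it changes the parity, when defined, by $\kappa_1+1$. The same holds for $v$ and $\kappa_2$.

\smallskip
(N2) Suppose that $Z$ lies in a hyperelliptic component. Then the zeroes are of hyperelliptic type, and the word of $Z$ before breaking up is invariant under a half-turn. The half-turn preserves the set of ear edges, since no other edge is homologous to them. Hence $\kappa_1=\kappa_2$ and $\sum|Y_i|=\sum|Y_i'|$.

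We call a completion \emph{safe} if the zeroes are not of hyperelliptic type or one of these two equalities fails. Then $Z$ is of nonhyperelliptic type, and safety is preserved by rotations and by pivots along the necklace. Taking $|Y_i|=1$ gives safe completions for all $u,v$, unless the zeroes are of hyperelliptic type, $\kappa_1=\kappa_2$, and all trees off the necklace have order $2$.

\smallskip
(N3) When the edges off the necklace are short, $Z$ is close to a two-level multi-scale differential \cite{BCGGM} (see \cite[\S3]{Le} for the residueless case). Its top level is a sphere with two zeroes of orders $\kappa_1-1$ and $\kappa_2-1$, and $(u,v)$ is the prong-matching. Rotating the lower level by $\pi$ moves both $u$ and $v$ by one letter, and shifts the framings off the necklace by one letter. After $2\lcm(\kappa_1,\kappa_2)$ such rotations we are back at $Z$. Combining this with a rotation of $Z$ gives a loop that \emph{turns every tree of the necklace by $\lcm(\kappa_1,\kappa_2)$ steps and fixes the other framings}. This holds in any genus, when a necklace is completed by several ears.

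\section{Genus one}\label{s:one}

In this section $g=1$ and $\lambda\ne0$. In particular every forest has a nontrivial tree.

\subsection{Lowering the rotation number of $Z$}

\begin{lemma}\label{lower}
Every nonhyperelliptic component contains a configuration with $Z$ of nonhyperelliptic type, such that $\rot Z\le2$ or $\rot Z$ is the rotation number of the component.
\end{lemma}
\begin{proof}
By Lemma~\ref{sym} we can take $Z$ of nonhyperelliptic type, with $\rho=\rot Z$ minimal. Suppose that $\rho\ge3$ and that $\rho$ does not divide all the $b_j$. Since $\rho$ divides the orders of the trees, some tree $T$ has an edge $f$ whose branches have orders not divisible by $\rho$.

We first deform $Z$ to a safe completion of a necklace through $T$ with $\gcd(\kappa_1,\kappa_2)=\rho$. By Theorem~\ref{Lee}, $N\ge3\rho$. There is a necklace with $\kappa_1=\rho$, consisting of $T$ alone if $|T|>\rho$ and of $T$ and another tree otherwise. By (N1) and (N2) it has a safe completion of rotation number $\rho$. This lies in the component of $Z$, except possibly when $Z$ has signature $(12,-3^4)$.

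In that case, take any directed cycle through $T$ in the diagram of $Z$. The other edges form an ear, and $3$ divides $\kappa_1$ and $\kappa_2$, so the cycle has two, three or four vertices.
\begin{itemize}
\item With three vertices, $\{\kappa_1,\kappa_2\}=\{3,6\}$ and the completion is safe.
\item With two vertices, $U$ and $V$ are both the cyclic word $e_1\bl e_2\bl\bl\bl$ in $Z$. The condition $3\mid n(e_1)$ forces them to be cut at the same place. If the completion were not safe, the word of $Z$ would be invariant under a half-turn, and $Z$ would lie in a hyperelliptic component.
\item With four vertices, use (N3) to place $u$ successively on the two sides of a blank of $T$. The ear leaves $T$ in one position and enters $T$ in the other, and its other end moves by at most one edge. So it cannot both go to the successor of $T$ and come from the predecessor of $T$. In one of the two positions there is therefore a shorter cycle through $T$.
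\end{itemize}

Now apply Lemma~\ref{vanish} to $f$. All completions that occur are safe, with rotation number dividing $\rho$, hence equal to $\rho$. So $\rho\mid n(e)$ for every edge $e$ of their necklaces. Suppose that $f$ is crossed and has a branch of order $m$, and let $e$ be the necklace edge following its window. Counting letters gives $n(f)\equiv n(e)\pm m\equiv\pm m\pmod\rho$. Since a pivot does not change the word, $m$ is preserved modulo $\rho$ up to sign. When $f$ vanishes it becomes a necklace edge, so $\rho\mid m$. This contradicts the choice of $f$.
\end{proof}

\subsection{Moves}
We treat separately each rotation number $\rho\geq3$ of a component, for which we put $\kappa=\rho$, and the rotation numbers $1$ and $2$ together, for which we put $\kappa=2$. If $\kappa\ge3$, all poles have order at least $\kappa$. If $\kappa=2$, we mark a blank of type R at each pole of odd order at least $3$, and work with marked forests and the marked fiber.

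A configuration is \emph{good} if $Z$ is of nonhyperelliptic type and $\rot Z$ divides $\kappa$. When $N\le4$ we call every configuration good. By Lemma~\ref{lower}, every nonhyperelliptic component contains a good configuration.

A \emph{move} is a pivot along a necklace with $\kappa_1=\kappa$. The necklace and the move are \emph{allowed} if there are safe completions or if $N\le4$. So the only moves that are not allowed have the following form:
\begin{itemize}
\item[$(*)$] $\kappa=2$, $N>4$, the zeroes are of hyperelliptic type, the trees of the necklace have total order $4$, and all other trees have order $2$.
\end{itemize}
A move with two trees of order $2$ is allowed whenever the forest has a good configuration, by Theorem~\ref{Lee}(3). The reverse of an allowed move is allowed.

\begin{lemma}\label{frame2}
Let $\kappa=2$ and $N>2$, and let $F$ be a marked forest with a good configuration. If some zero has odd order, all good configurations over $F$ are equivalent. Otherwise they form two classes, distinguished by parity. Every allowed move can be performed from every good configuration over $F$, after replacing it by an equivalent one, and the result is good.
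\end{lemma}
\begin{proof}
By Theorem~\ref{Lee}, the component of $Z$ in a good configuration is determined by $\rot Z\in\{1,2\}$. For $N\le 4$ this includes the hyperelliptic components. The framings form a torsor under $A=\prod_T\mathbb Z/(|T|-1)$. Let $M\subset A$ be the monodromy group of the component of $Z$. Let $A_0\subset A$ be the subgroup in which the total number of steps on trees of odd order is even.

We claim that $A_0\subset M$. Apply (N3) to a single tree $T$ with $(\kappa_1,\kappa_2)=(2,|T|-2)$. This turns $T$ by $-1$ step if $|T|$ is even and by $-2$ steps if $|T|$ is odd. Next apply it to two trees of odd order with $\kappa_1=3$. This turns both by an odd number of steps. By (N1) and (N2), these necklaces have completions in the component of $Z$, except possibly when the orders of the trees are $(4,2,\dots,2)$ or $(3,3,2,\dots,2)$. In those two cases the rotation of $Z$ by $2\pi$ generates $A_0$. This proves the claim.

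So there are at most two classes. They correspond to the values of $\rot Z$ if all $|T|$ are even, and to the cosets of $M$ otherwise.

Suppose that all zeroes are even. There is an allowed necklace with $\kappa_1=2$: use a tree of order at least $3$, and use two trees if there is no such tree or if this gives $(*)$. For any allowed necklace, (N1) provides good completions of both parities. They represent the two classes, which proves the lemma in this case.

Suppose now that $a_1$ is odd. Then $\rot Z=1$, and it remains to show that $M\ne A_0$ when some $|T|$ is odd. If $N$ is odd, the rotation by $2\pi$ is not in $A_0$. If $N$ is even, take a necklace through all $k$ trees with $\kappa_1$ and $\kappa_2$ even. Its completion with a single zero has the word $fUfV$. Write $U=U_1U_2$ and $V=V_1V_2$, with factors of even length and $|U_2|+|V_1|=2a_1$. The diagram with the two words
\[
U_2\,f\,V_1\,f',\qquad V_2\,f\,U_1\,f'
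\]
has zeroes of orders $a_1$ and $N-a_1$. Deleting $f'$ or $f$ gives two completions $Z',Z''$ with a single zero. By (N1), their parities are opposite, and their values of $n(e_1)$ differ by $\pm a_1$ modulo $\gcd(\kappa_1,\kappa_2)$.

We can arrange that both have rotation number $1$ and are of nonhyperelliptic type. For the first condition, choose $n(e_1)$ by the Chinese remainder theorem, which is possible since $\gcd_T|T|$ is odd. For the second, note that $\kappa_1$ can be any integer in $[k,N-k]$. So we can take $\kappa_1\neq\kappa_2$, unless the orders are $(3,3,2,\dots,2)$ and $\kappa_1=N/2\ge4$. In that case the rotation number is always $1$. A hyperelliptic involution would have to exchange the two trees of order $3$, so only one value of $n(e_1)$ modulo $\kappa_1$ has to be avoided.

By Theorem~\ref{Lee}, a path joins $Z'$ to $Z''$ among surfaces with one zero. By (P), turning a tree $T$ by one step changes the parity by $|T|$. So this path carries the framing of $Z'$ to a framing that differs from that of $Z''$ by an element outside $A_0$. Break up the zero along the path, and close it through the diagram above. We get an element of $M\setminus A_0$.
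\end{proof}

\begin{lemma}\label{frame3}
Let $\kappa\ge3$. From a good configuration one can perform any move with a single tree, and turn any nontrivial tree by $\kappa-1$ steps. Any necklace with $\kappa_1=\kappa$ has, for some framings, a completion equivalent to the given configuration. Moves give good configurations. If $F$ has only one nontrivial tree, all good configurations over $F$ are equivalent.
\end{lemma}
\begin{proof}
Some tree has order at least $2\kappa$, so the component of $Z$ is unique by Theorem~\ref{Lee}. By (N1) and (N2), it contains a safe completion of any necklace with $\kappa_1=\kappa$. After a pivot, $\rot Z$ divides $\kappa$ and is a multiple of the rotation number of the component, so it equals $\kappa$. By (N3), a nontrivial tree $T$ can be turned by $|T|-\kappa\equiv1-\kappa$ steps. The other statements follow by rotating $Z$, since the framing of a trivial tree is irrelevant.
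\end{proof}

We can now describe moves by their windows alone. The mirror image of each move below is also available. A vertex is \emph{pure} if its edges are all incoming or all outgoing. A branch is \emph{pure} if all its vertices are pure in the tree. The following two operations are used in trees where the moves are allowed.

\smallskip
\emph{Sliding.} A pure branch can jump over two adjacent blanks at the vertex where it is attached, and the blanks inside it can be redistributed among the corners in pairs. We prove this by induction on the branch $hRh$. By induction we may assume that $R$ begins with $2\kappa-4$ blanks. By \eqref{rule}, the move with window $\bl\bl\, h\,\bl^{2\kappa-4}$ performs the jump. We then restore $R$. If $\kappa=2$, purity is not needed and $R$ does not change.

\smallskip
\emph{Exchanging.} A leaf can be exchanged with an adjacent pure branch $hRh$. If the leaf is a simple pole, with edge $f$, use the window $ffh$. If it has order $b\ge2$, the window $hf\,\bl^{2\kappa-3}$ gives
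\[
hRh\;f\,\bl^{2b-2}f\ \longmapsto\ f\,\bl^{2\kappa-3}\;eRe\;\bl^{2b-2\kappa+1}f .
\]
Slide $eRe$ to the symmetric position, and undo the mirror image of this move.

\subsection{Strata with a multiple pole}
Choose a pole $p$ of order at least $2$. If there is a double pole with zero residue, take $p$ to be one. In the \emph{standard forest}, all other poles with nonzero residue are leaves attached to $p$, and the remaining poles are trivial trees. The leaves lie in the two corners adjacent to one blank of $p$, in the order of their labels. This blank is the marked one if $p$ is marked, and the marks on the leaves are in a fixed position.

\begin{proposition}\label{star}
Every good configuration is equivalent to a good configuration over the standard forest.
\end{proposition}
\begin{proof}
Among equivalent good configurations, choose one that minimizes the total weight $\Phi$ of the edges not incident to $p$. Let $T_0$ be the tree of $p$. For $\kappa=2$ we do Step 1 first, and for $\kappa\geq3$ we do Step 2 first.

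\emph{Step 1: the other trees are trivial.} Let $h$ be an edge of another tree $T$. Use the necklace whose windows are a blank of $p$ and a word $\bl^{2i}h\,\bl^{2\kappa-4-2i}$ in $T$.

For $\kappa=2$ this move is allowed. For $\kappa\ge3$, the tree $T$ is pure by Step 2, so we can slide $2\kappa-4$ blanks to each side of the letter $h$. We place the window of $T_0$ by rotating $Z$. Turning $T$ by multiples of $\kappa-1$ steps then brings its window to one of the positions $i=0,\dots,\kappa-2$.

The move deletes $h$ and attaches its endpoints to $p$, on the two sides of the chosen blank. So $\Phi$ decreases, a contradiction.

If $\kappa=2$, a move inside $T_0$ can now be of the form $(*)$ only if $|T_0|=4$ and there is a double pole with zero residue. Then $p$ is such a pole and $T_0$ consists of $p$ and two simple leaves, so the forest is already standard. We may therefore assume that all moves inside $T_0$ are allowed.

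\emph{Step 2: all vertices other than $p$ are pure.} Root $T_0$ at $p$ and the other trees at leaves. Let $w\ne p$ be a vertex that is not pure and whose descendants are pure. Two consecutive edges $h,h'$ at $w$ are separated by an odd number of blanks, and one of them, say $h'$, leads to a child. By sliding we obtain the window $h\,\bl\, h'\bl^{2\kappa-4}$. Both $h$ and $h'$ fall, and the new edge joins their other endpoints. If $h$ is incident to $p$, so is the new edge. In either case $\Phi$ decreases.

\emph{Step 3: all branches at $p$ are leaves.} Otherwise, after exchanges, a branch that is not a leaf directly follows a blank of $p$. By sliding we obtain a window $\bl\, hh'\bl^{2\kappa-4}$, where $h$ is the edge of the branch and $h'$ leads to a child. The move replaces $h'$ by an edge at $p$, so $\Phi$ decreases.

\emph{Step 4: arranging the leaves.} The blanks of $p$ divide its neighborhood into sectors, which receive incoming and outgoing leaves alternately. Exchanges reorder the leaves within a sector. If $p$ is double, there are only two sectors and we are done. Otherwise it suffices to move any leaf $f$ across the next sector, in either direction, leaving the other leaves in their sectors. We use induction on the weight of $f$.

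If the next sector is empty, we slide $f$. If it contains only lighter leaves, we move them away by induction, slide $f$, and bring them back. Otherwise, bring a leaf $x$ at least as heavy as $f$ next to $f$, and use the window $f\,\bl\, x\,\bl^{2\kappa-4}$.
\begin{itemize}
\item If $x$ is heavier, $f$ becomes a child of $x$. We exchange this pure branch with the other leaves of its sector, slide its blanks, and undo the mirror image of the move. This releases $f$ on the other side.
\item If the weights are equal, the two leaves split off as a tree. We reattach them at the next blank, as in Step 1.
\end{itemize}
Finally, sliding normalizes the marks on the leaves.
\end{proof}

\subsection{Strata with only simple poles}
Here $\kappa=2$ and there are no blanks. Each vertex is a source or a sink, of weight $|\re\lambda_j|$. Besides exchanges, we use two moves.
\begin{itemize}
\item[(W)] The window consists of three distinct edges $y_1y_2y_3$. A new edge joins the ends of this path, $y_2$ rises, and $y_1,y_3$ fall.
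\item[(X)] The windows are two edges $uv'$ and $u'v$ of different trees. They fall, and the edges $uv$ and $u'v'$ appear.
\end{itemize}
The move (X) is always allowed from a good configuration.

Order the sources and the sinks. If the weights are not all equal, we can arrange, after possibly exchanging the roles of sources and sinks, that the first source has maximal weight among all vertices and that the first sink is strictly lighter. Define the \emph{standard forest} by the northwest corner rule: repeatedly join the first unsaturated source to the first unsaturated sink by an edge of the largest possible weight. Each vertex then has at most two neighbors that are not leaves. We fix the cyclic orders arbitrarily.

\begin{proposition}\label{NW}
Every good configuration is equivalent to a good configuration over the standard forest.
\end{proposition}
\begin{proof}
We first ignore the restriction $(*)$. Suppose that the first few edges of the standard forest are present with their final weights, and call them \emph{frozen}. Let $uv$ be the next edge. At most one unsaturated vertex carries frozen edges, and it is $u$ or $v$, say $u$. At most one frozen edge at $u$ does not lead to a leaf.

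\emph{Creating $uv$.} If $u$ and $v$ are in different trees, apply (X) to unfrozen edges at $u$ and $v$. Otherwise, take a shortest segment of the contour from a gap of $u$ to a gap of $v$. It has odd length and contains no frozen edge. If its length is at least three, use its first three letters $y_1y_2y_3$ as a window. The mate of $y_1$ is not in the segment.

If the mate of no vanishing edge lies in the segment, then $y_1y_2y_3$ is replaced by one letter. Otherwise the segment is $y_1y_2y_3S_1y_3S_2$ and $y_3$ vanishes. If $y_1$ survives, then by \eqref{rule} the word $y_1y_2S_2$ is a shorter segment from $u$ to $v$. If $y_1$ vanishes too, $u$ and $v$ end up in different trees. So we eventually create $uv$.

\emph{Increasing $uv$.} Suppose that both $u$ and $v$ have other unfrozen edges. By exchanges, make the frozen edges at $u$ consecutive. Then one letter of $uv$ lies between two unfrozen letters, and (W) increases the weight of $uv$. After finitely many steps, $uv$ has its final weight.

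This produces all edges of the standard forest. Exchanges then adjust the cyclic orders.

It remains to avoid $(*)$. In that situation the move takes place in a tree with four vertices, and all other trees are single edges. Let $D$ be one of these edges and let $\nu$ be its weight. The weights of the vertices are not all equal, since otherwise every tree would be a single edge.

An exchange in a tree with four vertices changes nothing unless the tree is a star with three leaves. If some leaf has weight different from $\nu$, apply (X) to its edge and $D$. In the resulting tree with six vertices, exchange the other two leaves, and then undo (X). If all three leaves have weight $\nu$, then (X) swaps a leaf with an endpoint of $D$, and three such swaps transpose two leaves. So exchanges can always be realized by allowed moves.

Once the first edge is frozen, the first sink is a saturated leaf in a tree with at least three vertices. Since (W) involves four unsaturated vertices, it is then never of the form $(*)$. So we only have to consider the first edge $uv$, when $u$ and $v$ lie in a path with four vertices.

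If the path is $u,v',u',v$, apply (X) to $uv'$ and $D$. The weight of $u$ is at least $\nu$. If it equals $\nu$, then $u$ and $v$ are separated, and another move (X) creates $uv$. If it is larger, the path survives in a tree with six vertices, with both new leaves on one side. Then (W), applied on the other side, creates $uv$.

If the path is $v',u,v,u'$, its two end edges have different weights. Apply (X) to $D$ and an end edge of weight different from $\nu$. We get a tree with six vertices in which $uv$ has the same weight as before, and now (W) is allowed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Let $\rho\ge3$ divide all the orders. By Lemmas~\ref{lower} and~\ref{frame3} and Proposition~\ref{star}, at most one nonhyperelliptic component has rotation number $\rho$. By Theorem~\ref{Lee} and Lemma~\ref{sym}, there is one exactly when $N>2\rho$. Since $\lambda\neq0$, there are at least two poles, so the case $N\leq2\rho$ is (a).

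Now consider the rotation numbers $1$ and $2$. In case (b), which includes $N=2$, every tree is a single edge. By Theorem~\ref{Lee}(3) and Lemma~\ref{sym}, all components are then hyperelliptic.

In all other cases the standard forest has a good configuration, because it has a tree of order at least $3$ or the zeroes are not of hyperelliptic type. By Lemma~\ref{frame2} and Propositions~\ref{star} and~\ref{NW}, the good configurations give one component of the marked fiber if some zero is odd, and two components of opposite parities otherwise. If there is a pole of odd order at least $3$, changing its mark changes the parity, so we get one component of $\cF_\lambda$. If all orders are even, the two components have rotation numbers $1$ and $2$.

These components are nonhyperelliptic, except possibly when $N=4$ and the zeroes are of hyperelliptic type. In that case they are all the components of $\cF_\lambda$. Outside (b) the standard forest is a single tree, and $\rot Z=1$ gives a nonhyperelliptic component. For poles of orders $(3,1)$ there is no other component. For the remaining orders, the other component is hyperelliptic exactly when an admissible involution exists. This follows from Theorem~\ref{T3}, whose proof does not use the present section. We obtain (c), and (a) for $b=2$.
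\end{proof}

\section{Higher genus}\label{s:high}

\begin{proof}[Proof of Theorem~\ref{T2}]
We argue by induction on $g$. For $t\notin\{0,\pm\lambda_1,\dots,\pm\lambda_s\}$, let $\cF'_t$ be the fiber of genus $g-1$ with signature $(\mu,-1,-1)$ and residues $(\lambda,t,-t)$. Let $k\in\{1,2\}$ be the number of nonhyperelliptic components claimed for $\cF_\lambda$. By Theorem~\ref{T1} or by induction, $\cF'_t$ has exactly $k$ nonhyperelliptic components, distinguished by parity if $k=2$. The exception for $g=2$ and $N=2$ corresponds to Theorem~\ref{T1}(c).

Truncate the two new half-infinite cylinders and glue them together. This sends each component of $\cF'_t$ into one component of $\cF_\lambda$, and preserves parity up to a constant. It sends nonhyperelliptic components to nonhyperelliptic ones. Indeed, if the glued cylinder is long enough, a hyperelliptic involution must preserve it and exchange its ends, so it induces a hyperelliptic involution of the original surface. Hence $\cF_\lambda$ has at least $k$ nonhyperelliptic components.

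Apply this construction with zero residues. Comparing with Theorem~\ref{Lee}(2), we see that every nonhyperelliptic component of a residueless stratum of genus $g$ contains a surface with a nonseparating cylinder.

Now let $\mathcal C$ be a nonhyperelliptic component of $\cF_\lambda$. By Lemma~\ref{sym}, $\mathcal C=[F,Z]$ with $Z$ of nonhyperelliptic type, and we may assume that $Z$ has a nonseparating cylinder. The cylinder survives grafting. Since $Z$ can be multiplied by any small complex number, its core curve can have any sufficiently small period $t\ne0$. The hyperelliptic surfaces form a proper analytic subset of $\mathcal C$. So for all but countably many such $t$, there is a nonhyperelliptic surface in $\mathcal C$ with a nonseparating cylinder of period $t$.

Cut this surface along the core curve and attach two half-infinite cylinders. The result lies in $\cF'_t$ and is not hyperelliptic: an involution would exchange the two new poles, because of their residues, and would descend to the glued surface. Thus $\mathcal C$ comes from a nonhyperelliptic component of $\cF'_t$. One value of $t$ serves for any finite set of components, so there are at most $k$ of them.
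\end{proof}

\begin{proof}[Proof of Corollary~\ref{C}]
Let $L^\circ\subset L$ be the connected open set where no simple pole has zero residue. The residue map is a submersion, and being nonhyperelliptic is an open condition. So, by Theorem~\ref{T2}, the nonhyperelliptic components of the fibers form a covering of $L^\circ$ of degree one or two. If this covering is connected, the locus has one nonhyperelliptic component.

When the degree is two, the sheets are distinguished by parity, and the parity changes with each choice of square root at a simple pole. So the covering is the one defined by the square root of $\prod_{b_j=1}\lambda_j$. It is trivial exactly when this product of linear forms is a square on $L$. In that case the parity is defined on the whole locus and distinguishes two components.
\end{proof}

\section{Hyperelliptic components}\label{s:hyp}

By Lemma~\ref{sym}, the hyperelliptic components are those of the symmetric configurations. This gives the first assertion of Theorem~\ref{T3}. From now on the zeroes are of hyperelliptic type, $\tau$ is admissible, and all configurations are symmetric and induce $\tau$.

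\subsection{Sites and chains}
The involution has $n=2g+r\ge3$ fixed points other than the zeroes. We call them \emph{sites}. Site $i$ is either a pole, of even order $c_i$, or the midpoint of an edge, in which case it is \emph{regular} and $c_i=0$. Each invariant tree contains exactly one site $i$ and is denoted by $T_i$. If a regular site lies on an edge of $Z$, then $T_i$ is empty and $|T_i|=0$.

We describe forests modulo the involution. Then $T_i$ is rooted at site $i$, and a regular site has at most one root edge. A site without root edges is \emph{bare}. Two exchanged poles become one vertex, and two exchanged trees become one \emph{loose} tree. Orders $|T|$ are still those of individual trees before taking the quotient.

A \emph{chain} from site $i$ to site $j$ is a symmetric necklace that runs from $T_i$ through some loose trees to $T_j$ and returns through their images. Its windows in $T_i$ and $T_j$ are halves of the contours. It satisfies
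\begin{equation}\label{chain}
\kappa_1=\kappa_2=\tfrac12(|T_i|+|T_j|)+\sum_{T\text{ loose on the chain}}|T| .
\end{equation}
For each other site, add a symmetric ear through it that joins some gap to its image. Put the remaining loose trees on the first ear. This gives a symmetric diagram of genus $g$. By Theorem~\ref{Lee}(1), it lies in the component of $Z$.

So we may pivot along any chain, provided that we prescribe the window in only one tree. In the quotient, such a pivot pushes flow along a path between two sites. Moreover, by (N3), the trees of a chain can be turned simultaneously by the number of steps given in \eqref{chain}.

We will use the following principle. Deformations of $Z$, and pivots that do not visit a tree $T$, commute with turning $T$. So if a turn of $T$ preserves the component after such operations, it also preserves it before them.

\begin{lemma}\label{sites}\leavevmode
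\begin{enumerate}
\item Site $i$ can be made bare by pivots along chains to any given site $j\neq i$.
\item For $i\ne k$, turning $T_k$ by $c_i+1$ steps does not change the component.
\item Let $u$ be a vertex with nonzero residue, in $T_1$ or in a loose tree, and let site $i\ne1$ be bare. Pivots along chains from $i$ to $1$, which visit no loose tree other than that of $u$, make $u$ a leaf attached to site $i$.
\item The conclusion of \textup{(3)} also holds if site $i$ is a pole carrying only leaves, with $u$ inserted in a prescribed gap, provided that $T_i$ can be turned freely relative to $T_1$ and to the loose trees.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let the chain leave $T_i$ just beyond a root edge, so that this edge falls. The total weight of the root edges at site $i$ decreases, and we repeat.

(2) Make site $i$ bare, using a third site. The framing of a bare site is irrelevant. So the chain from $k$ to $i$, used twice, turns $T_k$ by $|T_k|+c_i\equiv1+c_i$ steps.

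(3) We keep site $i$ either bare or with a single root edge, ending at $u$. Let $\psi$ be the total weight of the other edges at $u$. While $\psi>0$, we pivot along a chain that goes from site $i$ to $u$, then along an edge $y$ that falls, and then on to site $1$. There are three cases.
\begin{itemize}
\item If $u\in T_i$, then $y$ leads to a child of $u$, and the chain leaves $T_i$ just beyond $y$.
\item If $u\in T_1$, the chain enters $T_1$ at $u$, and $y$ is the first edge towards the root.
\item If $u$ is in a loose tree, the window in that tree is a single letter $y$ at $u$.
\end{itemize}
In each case only one window is prescribed, and $\psi$ decreases. When $\psi=0$, the vertex $u$ is a leaf at site $i$.

(4) The argument is the same. In the last two cases we use the hypothesis to start the chain at the prescribed gap. The other leaves are never crossed.
\end{proof}

\subsection{Proof of Theorem~\ref{T3}}
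Make all sites other than site $1$ bare. We bring the forest to a normal form. Each normal form below is a symmetric forest, and Theorem~\ref{Lee}(1) provides a suitable $Z$ for it, so $\tau$ is induced by at least one component.

\smallskip
\emph{Case 1: $\tau$ fixes no pole.} All sites are regular, so every $T_i$ can be turned freely by Lemma~\ref{sites}(2). So can a loose tree $T$: after making two sites bare, a chain between them through $T$ turns it by $|T|\equiv1$ step.

Process the vertices with nonzero residue in order of increasing weight $|\re\lambda_j|$. Suppose that site $3$ carries a path made of processed vertices, whose root edge ends at $v$ and has weight at most that of $v$. By Lemma~\ref{sites}(3), make the next vertex $u$ a leaf at site $2$. Pivot along the chain from site $2$ through $u$ and $v$ to site $3$, with fixed choices of gaps for which both root edges fall.

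The root edge at site $3$ vanishes. Either the longer path now hangs from site $2$, and we exchange the names of sites $2$ and $3$, or it becomes loose, and we set it aside. When site $3$ is bare we simply start a new path with $u$. The final forest depends only on $\lambda$ and $\tau$, and all its framings are equivalent. So there is one component.

\smallskip
In the remaining cases we take site $3$ to be a pole. Let $2K$ be the number of simple poles.

\smallskip
\emph{Case 2: $K\le1$.} If $K=1$, first make the simple vertex a leaf at site $3$. Then make each remaining vertex $u$ with nonzero residue in turn a leaf at site $2$. Let $b\ge2$ be its order, so that $|T_2|-1=c_2-1+2b$.

By Lemma~\ref{sites}(2) and a rotation of $Z$, we can turn $T_2$ relative to $T_3$ by $c_2+1$ steps. Hence we can turn it by $\gcd(c_2+1,2b-2)$ steps, and this number divides $b-1$ because $c_2+1$ is odd. There are $b$ gaps at $u$, at consecutive steps, for which its edge falls. So a chain joins one of them to any prescribed gap at site $3$, and the pivot moves the leaf there.

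We end with a prescribed star at site $3$, and no other tree has an edge. Rotating $Z$ adjusts the framing, so there is one component.

\smallskip
\emph{Case 3: $K\ge2$.} Let $u_1,u_2$ be two simple vertices, and make $u_1$ a leaf at site $2$. Then $|T_2|=c_2+2$. The chain from $3$ to $2$, used twice, turns $T_3$ by $c_2+3$ steps and affects only $T_2$ otherwise. Together with Lemma~\ref{sites}(2), and since $|T_3|-1$ is odd, this turns $T_3$ freely relative to $T_1$ and the loose trees. By Lemma~\ref{sites}(4), we can arrange all other vertices with nonzero residue in a prescribed star at site $3$.

Only the framing of $T_2$ remains to be considered. Let $D$, a divisor of $|T_2|-1=c_2+1$, generate the group of turns of $T_2$ that preserve the component for all framings of this forest. There are at most $D$ components. By Lemma~\ref{sites}(2), $D$ divides every $c_i+1$. Suppose that $D>1$, so that all sites are poles. Comparing the chains from $2$ to $1$ with and without a trivial loose tree shows that $D$ divides the order of that tree.

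Let $w\ne u_2$ be a leaf of $T_3$, of order $b$. Without visiting $T_2$, we can move $w$ to the bare site $1$. We can also move first $u_2$ and then $w$ there. For the second transfer, the chain must enter $T_1$ at the root, which excludes one of the $c_1+1$ gaps of its quotient contour. If necessary we avoid that gap using the chain from $1$ to $2$. Used twice, it turns $T_1$ by $c_2+3$ steps, and this is nonzero modulo $c_1+1$ since $D>1$.

In these two situations $|T_1|=c_1+2\beta$, with $\beta=b$ and $\beta=b+1$ respectively. Using the chain from $1$ to $2$ a total of $2(|T_1|-1)$ times turns $T_2$ alone, by
\[
(|T_1|-1)(|T_1|+|T_2|)\equiv4\beta(\beta-1)\pmod D
\]
steps. As $D$ is odd, it divides $b(b-1)$ and $b(b+1)$, hence $b$. If $K\ge3$ we can take $b=1$, a contradiction. So $D=1$ unless $K=2$ and all sites are poles, and in that case $D$ divides $d$.

\smallskip
It remains to find $d$ components in this last case. Write the surface as
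\[
y^2=\prod_{i=1}^n(x-x_i),\qquad
\omega=\frac{C\,dx}{y\prod_i(x-x_i)^{c_i/2}\prod_j(x-p_j)^{b_j}},
\]
with the zeroes above $x=\infty$, where $j$ runs over the pairs of exchanged poles. Let $(p_1,y_1)$ and $(p_2,y_2)$ be simple poles in the pairs $u_1$ and $u_2$, with residues $\lambda_1$ and $\lambda_2$. Put
\[
\theta=\frac{y_2}{y_1}\prod_i\Bigl(\frac{p_2-x_i}{p_1-x_i}\Bigr)^{\frac12\left(\frac{c_i+1}{d}-1\right)}\prod_{j\ge3}\Bigl(\frac{p_2-p_j}{p_1-p_j}\Bigr)^{b_j/d}.
\]
All exponents are integers, and $\theta$ does not depend on the choice of coordinates. Computing the two residues gives $\theta^d=-\lambda_1/\lambda_2$. Hence $\theta$ is constant on each component.

In the normal form of Case 3, rotate the grafted sphere $X_{T_2}$ continuously by $2\pi$, keeping the other pieces fixed. Along this path of hyperelliptic surfaces, $\lambda_1$ goes once around the origin and the residues of the other pairs are constant. The path ends in $\cF_\lambda$, and $\theta$ has been multiplied by a primitive $d$-th root of unity. So $\theta$ takes $d$ values, and there are exactly $d$ components. \qed

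\end{document}
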